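# Fermionic Bounds for Arc Algebras and Classical Freeness of Affine Vertex Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all levels $k$ at which the simple affine vertex algebra $L_k(\mathfrak{sl}_2)$ is classically free. The boundary admissible levels are among them, and no other admissible level outside $\mathbb Z_{\ge0}$ is. We also prove that $L_{-h^\vee/6-1}(\mathfrak g)$ is classically free for every $\mathfrak g$ in the Deligne exceptional series, and that its character is a positive sum of level one Demazure characters. Along the way we show that the arc schemes of the corresponding minimal nilpotent orbit closures are reduced.

**Keywords:** classical freeness; arc algebras; fermionic formulas; Demazure modules; Deligne series

## 1 Introduction

### 1.1 Overview

A vertex algebra $V$ has two classical limits. One is the associated graded algebra $\operatorname{gr}V$ of Li's filtration [23]. The other is the arc algebra $JR_V$ of Zhu's Poisson algebra $R_V=V/C_2(V)$. There is a canonical surjection $JR_V\to\operatorname{gr}V$, and $V$ is called *classically free* if this map is an isomorphism. In that case the finitely many relations of $R_V$ determine the character of $V$.

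Classical freeness can fail [5, 13], and deciding when it holds is an open problem even for simple affine vertex algebras. Van Ekeren and Heluani [13] solved it for the Virasoro minimal models, where exactly the $(2,2s+1)$ models are classically free. They also showed that $L_k(\mathfrak{sl}_2)$ is classically free for $k\in\mathbb Z_{\geq0}$. Linshaw and Song [25] proved the same for $L_k(\mathfrak{sp}_{2n})$. These affine results concern integrable levels.

Two families at non-integrable levels come from four-dimensional superconformal field theory [7]:

- the algebras $L_k(\mathfrak{sl}_2)$ at the boundary admissible levels $k=-2+2/(2n+1)$, attached to the Argyres–Douglas theories $(A_1,D_{2n+1})$;
- the algebras $L_{-h^\vee/6-1}(\mathfrak g)$ for $\mathfrak g$ in the Deligne series, whose associated varieties are minimal nilpotent orbit closures [6].

Andrews, Banerjee, Bhargava, Singh and Tao [2] proposed to compute superconformal indices from the Hilbert series of $JR_V$. For the first family they conjectured a formula and matched its Schur limit with the vacuum character by $q$-series identities. Equalities between such Hilbert series and indices are still posed as conjectures in [20]. The characters of both families are known as alternating sums [8, 19]. What has been missing is an upper bound for $JR_V$.

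We obtain this bound by the method that Lin [24] uses for twisted fusion products, which builds on [3, 10, 15, 21]. The method has three steps. One realizes a dual space as a space of symmetric functions with vanishing conditions. One filters it by evaluations indexed by partitions, which gives a fermionic upper bound. An identity for the fermionic sum then closes a cycle of inequalities, and all of them become equalities. We apply these steps to the Casimir current in an arc algebra.

### 1.2 Main results

Write $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $(a,b,c)_n=(a)_n(b)_n(c)_n$. Our first result is the affine counterpart of the Virasoro classification in [13].

**Theorem 1.1.** *Let $k\in\mathbb C$. Then $L_k(\mathfrak{sl}_2)$ is classically free if and only if $k$ is not of the form $-2+p/u$ with coprime integers $p\ge3$ and $u\ge2$. In particular, it is classically free at every boundary admissible level.*

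By the *Deligne series* we mean the types $A_2,G_2,D_4,F_4,E_6,E_7,E_8$. Let $\theta$ be the highest root, and let $D(M)$ be the level one Demazure module of $\mathfrak g[t]$ with highest weight $M\theta$.

**Theorem 1.2.** *Let $\mathfrak g$ be in the Deligne series and $k=-h^\vee/6-1$. Then $L_k(\mathfrak g)$ is classically free, and*
$$\operatorname{ch}L_k(\mathfrak g)=\sum_{M\ge0}\frac{q^M}{(q)_M}\operatorname{ch}D(M).$$

Outside type $A_2$, the module $D(M)$ is a fusion product of $M$ copies of a Kirillov–Reshetikhin module. Its graded multiplicities are therefore fermionic $M$-sums [3, 10], and Theorem 1.2 is a fermionic formula for $L_k(\mathfrak g)$. For $E_8$ the graded dimension begins $1+248q+27249q^2+1821002q^3$.

**Theorem 1.3.** *For $\mathfrak g$ in the Deligne series, the arc scheme of the closure of the minimal nilpotent orbit is reduced.*

To our knowledge, Theorem 1.1 is new for the admissible levels outside $\mathbb Z_{\ge0}$, as general families, and Theorems 1.2 and 1.3 are new for the series as a whole. We do not treat general boundary admissible levels in higher rank.

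The modules of Section 4 have been studied before. E. Feigin [14] used deformed tensor powers of $\mathfrak g$ for the PBW filtration at level one. Ravinder [27] studied their relation to $D(M)$. Dumanski and Feigin [11] related global Demazure modules to reduced arc schemes, and we follow their viewpoint. We do not need the global tensor powers of $\mathfrak g$ to be free modules, and we do not claim that they are. A bound on their projective dimension is enough.

### 1.3 Outline of the paper

Section 2 collects background. Section 3 proves the fermionic upper bound. In Section 4 we identify this bound with a lower bound coming from Demazure modules, and deduce Theorems 1.2 and 1.3. Section 5 proves Theorem 1.1.

## 2 Preliminaries

Throughout, $\mathfrak g$ is of type $A_1$ or in the Deligne series. We normalize the invariant form by $(\theta,\theta)=2$ and use it to identify $\mathfrak g$ with $\mathfrak g^*$. Let $e,f$ be root vectors for $\pm\theta$ with $(e,f)=1$. Let $\{x_i\},\{x^i\}$ be dual bases, and put $\Omega=\sum_ix_ix^i\in S^2\mathfrak g$. Define $Y$ by
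$$S^2\mathfrak g=V(2\theta)\oplus\mathbb C\Omega\oplus Y.$$
In type $A_1$ we have $Y=0$. The ring of symmetric polynomials in $m$ variables is denoted $\Lambda_m$.

Characters record the $\mathfrak g$-weight and, by $q$, the grading. Inequalities between characters are coefficientwise. The modules whose characters we compute are stable under the Chevalley involution, so they have the same characters as their graded duals.

### 2.1 Arc algebras

For $x\in\mathfrak g$, introduce commuting variables $x_{[r]}$, $r\geq0$, of conformal weight $r+1$, and put $x(z)=\sum_rx_{[r]}z^r$. For $a\in S(\mathfrak g)$, let $a(z)$ be the series obtained by substituting $x(z)$ for each $x$. The arc algebra of $S(\mathfrak g)/I$ is the polynomial ring in the $x_{[r]}$ modulo the coefficients of all $a(z)$, $a\in I$.

Let $V^k$ be the universal affine vertex algebra, and let $L=L_k(\mathfrak g)$ be its simple graded quotient. Then $R_L=S(\mathfrak g)/I_k$, where $I_k$ is the image of $\ker(V^k\to L)$ in $R_{V^k}=S(\mathfrak g)$. Li's surjection gives
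$$\operatorname{ch}L\le\operatorname{ch}JR_L,\tag{2.1}$$
with equality if and only if $L$ is classically free.

### 2.2 The Deligne series

We use the following standard facts; see [9, 22]. The first three concern the Deligne series.

1. The operator $\mathbf c=\sum_i\operatorname{ad}x_i\otimes\operatorname{ad}x^i$ acts on $Y$ by $-h^\vee/3-2$.
2. In type $A_2$ we have $Y\cong\mathfrak g$. In the other types, each highest weight of $Y$ is $\theta+\theta'$ for a root $\theta'$ orthogonal to $\theta$.
3. Every $\operatorname{Aut}(\mathfrak g)$-invariant quartic polynomial is a multiple of $\Omega^2$.
4. We have $\bigwedge^2\mathfrak g=\mathfrak g\oplus X$, where $X$ is the kernel of the bracket. The highest weight vectors of $X$ are $[f_\alpha,e]\wedge e$, for the simple roots $\alpha\ne\theta$ with $(\alpha,\theta)\neq0$.

**Lemma 2.1.** *Let $Z\neq0$ be an $\operatorname{Aut}(\mathfrak g)$-stable subspace of $S^2\mathfrak g$. Then $Z\cdot\mathfrak g\subseteq S^3\mathfrak g$ contains the partial derivatives of a nonzero $\operatorname{Aut}(\mathfrak g)$-invariant quartic.*

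*Proof.* Let $\operatorname{pr}_Z$ be the orthogonal projection, and put $Q(x)=(\operatorname{pr}_Z(x\otimes x),x\otimes x)$. The form is definite on the compact real form, so $Q\neq0$. The derivative of $Q$ in the direction $a$ is $4(\operatorname{pr}_Z(x\otimes x),x\otimes a)$, which lies in $Z\cdot\mathfrak g$. ∎

**Lemma 2.2.** *If $\mathfrak g$ is in the Deligne series and $k=-h^\vee/6-1$, then $I_k$ contains $Y$ and $\Omega\mathfrak g$.*

*Proof.* The singular vectors used here are known; see [6]. For $B=\sum B^{ab}x_a\otimes x_b\in Y$, put $v_B=\sum B^{ab}x_a(-1)x_b(-1)\mathbf 1$ and $B(x)=\sum B^{ab}(x,x_a)x_b$. Since $\sum B^{ab}[[x,x_a],x_b]=-(\mathbf cB)(x)$, we get
$$x(1)v_B=\bigl(2kB(x)-(\mathbf cB)(x)\bigr)(-1)\mathbf 1.$$
This vanishes by fact 1. Hence the $v_B$ generate a proper submodule of $V^k$, and $Y\subseteq I_k$. Lemma 2.1 and fact 3 give $\Omega\mathfrak g\subseteq Y\cdot\mathfrak g$. ∎

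**Lemma 2.3.** *The kernel of the multiplication map $V(2\theta)\otimes\mathfrak g\to S^3\mathfrak g$ has no irreducible constituent in common with $Y\oplus\mathbb C\oplus\mathfrak g$.*

*Proof.* The highest weights of $V(2\theta)\otimes\mathfrak g$ have the form $2\theta+\beta$, with $\beta$ a root or zero. This excludes $0$. It also excludes $\theta+\theta'$, since $\theta'-\theta$ is too long to be a root. The module $\mathfrak g$ occurs once in $V(2\theta)\otimes\mathfrak g$, and it occurs in the image by Lemma 2.1. ∎

### 2.3 Demazure modules

Let $v_M$ be an extremal vector of weight $M\theta$ in the basic representation of $\widehat{\mathfrak g}$. Then $D(M)=U(\mathfrak g[t])v_M$, graded so that $v_M$ has degree $0$. Applying affine reflections to extremal vectors gives
$$(f\otimes t^5)v_3\in\mathbb C^*v_2,\qquad(f\otimes t^2)^2v_2\in\mathbb C^*v_0.\tag{2.2}$$

By [16], $\dim D(M)=(\dim\mathfrak g+1)^M$. By [28, Theorem 2], $D(M)$ is the quotient of the local Weyl module of highest weight $M\theta$ by the relations
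$$(f_\beta\otimes t^{M(\theta,\beta)})v_M=0,\qquad\beta>0.\tag{2.3}$$

## 3 A fermionic upper bound for arc algebras

Let $\mathcal P_m$ be the space of $S_m$-invariant polynomials $F(z_1,\dots,z_m)$ with values in $\mathfrak g^{\otimes m}$ such that $F|_{z_1=z_2}$ takes values in $V(2\theta)\otimes\mathfrak g^{\otimes(m-2)}$. We grade it by polynomial degree. For $n\geq1$, put
$$\mathsf F_n=\sum_{m\ge0}\ \sum_{N_1\ge\dots\ge N_n\ge0}\frac{q^{m+mN_n+\sum_i(N_i^2+N_i)}}{(q)_{N_1-N_2}\cdots(q)_{N_{n-1}-N_n}(q)_{N_n}}\operatorname{ch}\mathcal P_m .$$
This section proves the following bound.

**Theorem 3.1.** *If a graded $\mathfrak g$-stable ideal $I\subseteq S(\mathfrak g)$ contains $Y$ and $\Omega^n\mathfrak g$, then $\operatorname{ch}J(S(\mathfrak g)/I)\le\mathsf F_n$.*

### 3.1 The dual space of functions

Let $P=\bigoplus_mP_m$ be the arc algebra of $S(\mathfrak g)/(Y,\Omega)$, graded by the number of variables. To a graded functional $\lambda$ on $P_m$, attach the function $F$ defined by
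$$(F,a_1\otimes\dots\otimes a_m)=\lambda\bigl(a_1(z_1)\cdots a_m(z_m)\bigr).$$
The relations of $P$ say that $F|_{z_1=z_2}$ is orthogonal to $Y\oplus\mathbb C\Omega$ in the first two factors. So the graded dual of $P_m$ is $\mathcal P_m$, and $\operatorname{ch}P_m=q^m\operatorname{ch}\mathcal P_m$.

Now let $\omega(z)=\sum_r\omega_rz^r$, where $\omega_r$ has conformal weight $r+2$. Let $U$ be the quotient of $P[\omega_0,\omega_1,\dots]$ by the coefficients of $\omega(z)^{n+1}$ and of $\omega(z)^nx(z)$, $x\in\mathfrak g$.

Consider the part of $U$ of degree $m$ in the $x$'s and degree $j$ in the $\omega$'s. Its graded dual $\mathcal U_{m,j}$ consists of the functions $F(z;w)\in\mathcal P_m\otimes\Lambda_j$ such that
$$F|_{w_1=\dots=w_{n+1}}=0,\qquad F|_{w_1=\dots=w_n=z_1}=0.\tag{3.1}$$
A function of degree $d$ corresponds to conformal weight $d+m+2j$.

### 3.2 Filtration of the dual space

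For a partition $\mu$ of $j$, let $\operatorname{ev}_\mu$ set $\mu_1$ of the $w$'s equal to $y_1$, the next $\mu_2$ equal to $y_2$, and so on. Order partitions lexicographically, and put
$$\Gamma_\mu=\bigcap_{\nu>\mu}\ker\operatorname{ev}_\nu\subseteq\mathcal U_{m,j}.$$
These spaces filter $\mathcal U_{m,j}$, with successive quotients $\operatorname{ev}_\mu(\Gamma_\mu)$. By (3.1), the quotient is zero if $\mu_1>n$. The next lemma is the analogue of [24, Lemma 3.5].

**Lemma 3.2.** *Let $\mu_1\le n$ and $F\in\Gamma_\mu$. Then*
$$\operatorname{ev}_\mu F=\prod_{a<b}(y_a-y_b)^{2\min(\mu_a,\mu_b)}\prod_{a:\,\mu_a=n}\ \prod_{i=1}^m(y_a-z_i)\cdot G,$$
*where $G\in\mathcal P_m\otimes\mathbb C[y]$ is symmetric in the $y_a$ belonging to equal parts.*

*Proof.* Let $a<b$. Specialize all groups of variables except the $b$-th, and let $w$ be a variable of that group. Setting $w=y_a$ gives $\operatorname{ev}_\nu F$, where $\nu$ arises from $\mu$ by replacing $\mu_a,\mu_b$ with $\mu_a+1,1^{\mu_b-1}$. Since $\nu>\mu$, this is zero.

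Differentiate this identity with respect to $y_a$. By symmetry, the result is $(\mu_a+1)\,\partial_wF|_{w=y_a}=0$. So $F$ has a double zero at $w=y_a$ for each of the $\mu_b$ variables $w$. This gives the first product.

The second product comes from (3.1). Both products are symmetric in the $z_i$ and in the $y_a$ of equal parts, and neither vanishes identically on $z_1=z_2$. Hence $G$ has the stated properties. ∎

### 3.3 Proof of Theorem 3.1

Filter $J(S(\mathfrak g)/I)$ by powers of the ideal generated by the coefficients of $\Omega(z)$. The filtration is finite in each conformal weight. The ideal $I$ contains $Y$, $\Omega^n\mathfrak g$ and hence $\Omega^{n+1}$. So the associated graded algebra is a quotient of $U$, with $\omega(z)$ mapping to the class of $\Omega(z)$.

For $\mu_1\leq n$, let $(N_1,\dots,N_n)$ be the conjugate partition of $\mu$, and put $N_{n+1}=0$. The products in Lemma 3.2 have total degree $\sum_i(N_i^2-N_i)+mN_n$. The space of possible $G$ has character $\operatorname{ch}\mathcal P_m/\prod_i(q)_{N_i-N_{i+1}}$. Multiplying by $q^{m+2j}$, where $j=\sum_iN_i$, and summing over $m$ and $\mu$ gives $\operatorname{ch}U\le\mathsf F_n$. ∎

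## 4 Global Demazure modules and the Deligne series

Let $D=\mathfrak g\oplus\mathbb C\tau$, with $\deg\tau=\deg z=1$. The current algebra acts on $D[z]$, linearly over $\mathbb C[z]$, by
$$(x\otimes\varphi(t))(a+b\tau)=\varphi(z)[x,a]-\varphi'(z)(x,a)\tau.\tag{4.1}$$
The quotient by $\tau\mathbb C[z]$ is $\mathfrak g[z]$. Define
$$\mathcal D_M=U(\mathfrak g[t])e^{\otimes M}\subseteq\bigl(D^{\otimes M}[z_1,\dots,z_M]\bigr)^{S_M},\qquad \mathcal A_M=U(\mathfrak g[t])e^{\otimes M}\subseteq\bigl(\mathfrak g^{\otimes M}[z_1,\dots,z_M]\bigr)^{S_M}.$$
Both are $\Lambda_M$-modules, because $\theta^\vee\otimes t^r$ multiplies $e^{\otimes M}$ by $2\sum_iz_i^r$. Both are stable under $\partial=\sum_i\partial_{z_i}$, because $[\partial,x\otimes\varphi]=x\otimes\varphi'$. The space $\mathcal P_M$ is stable under $\mathfrak g[t]$ and contains $e^{\otimes M}$, so $\mathcal A_M\subseteq\mathcal P_M$.

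The main step of this section is the following identity.

**Theorem 4.1.** *For all $M\geq0$ we have $\mathcal A_M=\mathcal P_M$ and*
$$\operatorname{ch}\mathcal D_M=\sum_{j=0}^M\frac{q^{jM}}{(q)_j}\operatorname{ch}\mathcal P_{M-j}.\tag{4.2}$$

### 4.1 Filtration of the global Demazure module

Put $\pi(t)=\prod_{i=1}^M(t-z_i)$. The *fibre* of a graded $\Lambda_M$-module is its quotient by the positive degree part of $\Lambda_M$. The first lemma is a special case of the results of [11, 12].

**Lemma 4.2.** *The $\Lambda_M$-module $\mathcal D_M$ is free, with fibre $D(M)$.*

*Proof.* By (4.1), the element $f_\beta\otimes\pi(t)^{(\theta,\beta)}$ kills $e^{\otimes M}$. So the generator of the fibre satisfies the Weyl module relations and (2.3), and the fibre is a quotient of $D(M)$.

At pairwise distinct points $z_i$, the tensor product $D^{\otimes M}$ is generated by $e^{\otimes M}$ [17, Proposition 1.4]. So $\mathcal D_M$ has rank at least $(\dim\mathfrak g+1)^M=\dim D(M)$. Now apply Nakayama's lemma. ∎

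Let $\mathcal D_M^{\ge j}$ be the submodule of elements all of whose components contain at least $j$ factors $\tau$. Put $m=M-j$, and rename the last $j$ variables $w_1,\dots,w_j$. Taking the component with $\tau$ in the last $j$ places gives an embedding
$$\operatorname{gr}_j\mathcal D_M:=\mathcal D_M^{\ge j}/\mathcal D_M^{\ge j+1}\subseteq\bigl(\mathfrak g^{\otimes m}[z]\bigr)^{S_m}\otimes\Lambda_j.$$
On this quotient $\mathfrak g[t]$ acts only in the first $m$ places. Note that $\operatorname{gr}_0\mathcal D_M=\mathcal A_M$.

**Lemma 4.3.** *Let $\Phi=\prod_{a<b}(w_a-w_b)^2\prod_{a,i}(w_a-z_i)$. Then*
$$\Phi\cdot(\mathcal A_m\otimes\Lambda_j)\subseteq\operatorname{gr}_j\mathcal D_M\subseteq\Phi\cdot(\mathcal P_m\otimes\Lambda_j).$$

*Proof.* The operator $A_r=f\otimes t^r\pi(t)$ preserves $\mathcal D_M$. Since $\pi(z_i)=0$, it acts in the $i$-th place by $a\mapsto-z_i^r\pi'(z_i)(f,a)\tau$. We have $\prod_a\pi'(w_a)=\pm\Phi$. So the class of $A_{r_1}\cdots A_{r_j}e^{\otimes M}$ is $\pm\Phi e^{\otimes m}$ times the symmetrization of $w_1^{r_1}\cdots w_j^{r_j}$. These symmetrizations span $\Lambda_j$. Applying $\mathfrak g[t]$ gives the first inclusion.

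For the second inclusion, first take $M=2$. The case $j=0$ is $\mathcal A_2\subseteq\mathcal P_2$. We have
$$A_0^2(e\otimes e)=-2(z_1-z_2)^2\,\tau\otimes\tau,$$
and by (2.2) this vector has nonzero image in the fibre. Hence $\tau\otimes\tau\notin\mathcal D_2$.

Suppose that $\operatorname{gr}_1\mathcal D_2$ or $\operatorname{gr}_2\mathcal D_2$ does not vanish on the diagonal. Being graded and stable under $\partial$, it then contains a nonzero constant. For $\operatorname{gr}_2$ this means $\tau\otimes\tau\in\mathcal D_2$. For $\operatorname{gr}_1$ it means that $a\otimes\tau+\tau\otimes a\in\mathcal D_2$ for all $a\in\mathfrak g$, and then $\mathcal D_2$ contains
$$(f\otimes t)(e\otimes\tau+\tau\otimes e)+(e\otimes t)(f\otimes\tau+\tau\otimes f)=-4\,\tau\otimes\tau.$$
Both cases are impossible. A symmetric polynomial that vanishes on the diagonal is divisible by $(w_1-w_2)^2$, so the inclusion holds for $M=2$.

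For general $M\geq2$, we have $\mathcal D_M\subseteq\mathcal D_2\otimes D^{\otimes(M-2)}[z_3,\dots,z_M]$, because the right side is stable under $\mathfrak g[t]$ and contains $e^{\otimes M}$. Let $F\in\mathcal D_M^{\ge j}$. Take its coefficient along a basis vector of the second factor containing $j'$ factors $\tau$. This coefficient lies in $\mathcal D_2^{\ge j-j'}$. The cases $j'=j,\ j-1,\ j-2$ give, respectively, the condition defining $\mathcal P_m$, the zeros at $w_a=z_i$, and the double zeros at $w_a=w_b$. ∎

### 4.2 The cases of two and three factors

For $M\le1$, it is clear that $\mathcal A_M=\mathcal P_M$ and that this module is free.

**Lemma 4.4.** *We have $\mathcal A_2=\mathcal P_2$. This module is free, and its fibre has character*
$$\mathsf a=\operatorname{ch}V(2\theta)+q\operatorname{ch}{\textstyle\bigwedge^2}\mathfrak g+q^2(\operatorname{ch}Y+1).$$

*Proof.* By its definition, $\mathcal P_2$ is freely generated over $\Lambda_2$ by
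$$V(2\theta),\qquad (z_1-z_2){\textstyle\bigwedge^2}\mathfrak g,\qquad (z_1-z_2)^2(Y\oplus\mathbb C\Omega).$$
The module $\mathcal A_2$ contains $V(2\theta)$. It is stable under $(z_1-z_2)x_-$, where $x_-=\operatorname{ad}x\otimes1-1\otimes\operatorname{ad}x$.

The span of the spaces $x_-V(2\theta)$ is a submodule of $\bigwedge^2\mathfrak g$. It contains the vectors $[f_\alpha,e]\wedge e$. It also contains $[f,e]\wedge e$, whose bracket is nonzero. By fact 4, it is all of $\bigwedge^2\mathfrak g$.

Finally, let $B$ be a symmetric form annihilating every $x_-\bigwedge^2\mathfrak g$. Then each $\operatorname{ad}x$ is self-adjoint for $B$. So each $\operatorname{ad}[x,x']$ is both self-adjoint and skew-adjoint, and $B=0$. Hence the spaces $x_-\bigwedge^2\mathfrak g$ span $S^2\mathfrak g$. ∎

Put $\mathcal C_M=\mathcal P_M/\mathcal A_M$. The operator $\partial$ is locally nilpotent and satisfies $[\partial,\sum_i z_i]=M$. So each of our modules $\mathcal N$ equals $\mathbb C[\sum_i z_i]\otimes\mathcal N^\circ$, where $\mathcal N^\circ=\ker\partial$. The ring $\Lambda_M^\circ$ is polynomial, with generators in degrees $2,\dots,M$.

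**Lemma 4.5.** *If $\mathcal A_m=\mathcal P_m$ for all $m<M$, then $\mathcal C_M^\circ$ is finite-dimensional.*

*Proof.* Let $M=m_1+m_2$ with $m_1,m_2>0$. Split the variables into two blocks of these sizes. Let $\Lambda'$ be $\Lambda_{m_1}\otimes\Lambda_{m_2}$ with the resultant of the two blocks inverted. This ring is flat over $\Lambda_M$.

Multiplication embeds $\Lambda'\otimes_{\Lambda_M}\mathcal P_M$ into the localization of $\mathcal P_{m_1}\otimes\mathcal P_{m_2}$. Indeed, the source is torsion-free, and the map is injective at the generic point.

By the Chinese remainder theorem, some $\varepsilon(t)\in\Lambda'[t]$ equals $1$ on the first block and $0$ on the second. Using $x\otimes\varepsilon(t)t^r$ and $x\otimes(1-\varepsilon(t))t^r$, we can act on each block separately. So the image of $\Lambda'\otimes_{\Lambda_M}\mathcal A_M$ contains $\mathcal A_{m_1}\otimes\mathcal A_{m_2}=\mathcal P_{m_1}\otimes\mathcal P_{m_2}$. Therefore $\Lambda'\otimes_{\Lambda_M}\mathcal C_M=0$.

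The images of the schemes $\operatorname{Spec}\Lambda'$ cover the complement of the line $z_1=\dots=z_M$. So the finitely generated module $\mathcal C_M^\circ$ is supported at the origin. ∎

**Lemma 4.6.** *We have $\mathcal A_3=\mathcal P_3$, and this module is free.*

*Proof.* By Lemmas 4.2–4.4,
$$\operatorname{ch}D(2)=\mathsf a+(q^2+q^3)\operatorname{ch}\mathfrak g+q^4.$$
By the same lemmas, $\mathcal D_3^{\ge1}$ is free, and its fibre has character
$$(q^3+q^4+q^5)\mathsf a+(q^6+q^7+q^8)\operatorname{ch}\mathfrak g+q^9.$$

Let $Z$ be the kernel of the map from this fibre to $D(3)$, so that $Z=\operatorname{Tor}_1(\mathcal A_3,\mathbb C)$. The image of the map contains $(f\otimes t^5)v_3$, which is the class of $A_2e^{\otimes3}$. By (2.2), the image therefore contains $D(2)$ shifted by $5$. Hence
$$\operatorname{ch}Z\le(q^3+q^4)\mathsf a+q^6\operatorname{ch}\mathfrak g.$$
So $Z$ vanishes above degree $6$, and its degree $6$ part embeds in $Y\oplus\mathbb C\oplus\mathfrak g$.

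The ring $\Lambda_3^\circ$ has generators in degrees $2$ and $3$. Over it, $\operatorname{Tor}_2(\mathcal N,\mathbb C)$ is the socle of $\mathcal N$ shifted by $5$. Since $\mathcal P_3^\circ$ is torsion-free, the long exact sequence embeds the shifted socle of $\mathcal C_3^\circ$ in $Z$. By Lemma 4.5, $\mathcal C_3^\circ$ is finite-dimensional. It therefore vanishes above degree $1$, and its degree $1$ part embeds in $Y\oplus\mathbb C\oplus\mathfrak g$.

An element of $\mathcal P_3^\circ$ of degree $1$ has the form $\sum_i z_iF_i$ with $\sum_i F_i=0$. It is determined by $F_3=F(0,0,1)$, which lies in $V(2\theta)\otimes\mathfrak g$ and symmetrizes to zero. By Lemma 2.3, $\mathcal C_3^\circ$ vanishes in degree $1$.

On an element of $\mathcal P_3$ of degree $0$, the operator $\mathbf c$ acts by $2$ in every pair of places. Such an element has the Casimir eigenvalue of $V(3\theta)$, so it lies in $V(3\theta)\subseteq\mathcal A_3$. Thus $\mathcal C_3=0$.

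Finally, $\mathcal P_3^\circ$ is the kernel of a map from a free $\Lambda_3^\circ$-module to a module of polynomial functions on a line. It therefore has depth $2$, and is free. ∎

### 4.3 Proof of Theorem 4.1

We show by induction on $M$ that $\mathcal A_M=\mathcal P_M$ and
$$\operatorname{pd}_{\Lambda_M}\mathcal A_M\le\max(0,M-3).$$
This has been proved for $M\le3$, so let $M\ge4$.

By Lemma 4.3 and induction, $\operatorname{gr}_j\mathcal D_M\cong\mathcal A_{M-j}\otimes\Lambda_j$ for $j\ge1$. The ring $\Lambda_{M-j}\otimes\Lambda_j$ is free over $\Lambda_M$. Hence $\mathcal D_M^{\geq1}$ has projective dimension at most $M-4$. Since $\mathcal D_M$ is free, $\mathcal A_M=\mathcal D_M/\mathcal D_M^{\ge1}$ has projective dimension at most $M-3$.

The ring $\Lambda_M^\circ$ has dimension $M-1$, so $\mathcal A_M^\circ$ has depth at least $2$ by the Auslander–Buchsbaum formula. By Lemma 4.5, it follows that $\operatorname{Ext}^1(\mathcal C_M^\circ,\mathcal A_M^\circ)=0$. Thus $\mathcal C_M^\circ$ is a direct summand of the torsion-free module $\mathcal P_M^\circ$, and so it is zero. This completes the induction.

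Both inclusions in Lemma 4.3 are now equalities. The factors $\tau$ and $\Phi$ together have degree $j+j(j-1)+jm=jM$, which gives (4.2). ∎

### 4.4 Proof of Theorems 1.2 and 1.3

We first need a lower bound for $L=L_k(\mathfrak g)$.

**Lemma 4.7.** *Let $k\notin\mathbb Z_{\ge0}$. Then $\operatorname{ch}L\ge\sum_Mq^M\operatorname{ch}\mathcal A_M$. If also $k\ne-h^\vee$, then $\operatorname{ch}L\ge\sum_Mq^M\operatorname{ch}\mathcal D_M$.*

*Proof.* Let $k\neq-h^\vee$. The Sugawara construction makes $L$ a module over $\mathfrak L=\mathrm{Vir}\ltimes\widehat{\mathfrak g}$. Let $\mathfrak L_+$ be spanned by the centre, by $\mathfrak g[t]$, and by the $L_r$ with $r\ge-1$.

Filter $L$ by the number of elements of $\mathfrak L$ applied to the vacuum. The $M$-th graded piece $L_{(M)}$ is a quotient of $S^M(\mathfrak L/\mathfrak L_+)$ as a $\mathfrak g[t]$-module.

The space $\mathfrak L/\mathfrak L_+$ is spanned by the coefficients of $a(z)=\sum_{r\geq0}a(-1-r)z^r$ and $T(z)=\sum_{r\geq0}L_{-2-r}z^r$. On these series, $x\otimes\varphi$ acts by
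$$a(z)\mapsto\varphi(z)[x,a](z),\qquad T(z)\mapsto\varphi'(z)x(z).$$
So the graded dual of $\mathfrak L/\mathfrak L_+$ is the module $D[z]$ of (4.1). The graded dual of $L_{(M)}$ is a submodule of $(D^{\otimes M}[z_1,\dots,z_M])^{S_M}$, in which degree $d$ corresponds to conformal weight $M+d$.

We have
$$e(1)^Mf(-1)^M\mathbf 1=M!\,k(k-1)\cdots(k-M+1)\mathbf 1\ne0.$$
The weight $-M\theta$ does not occur in lower steps of the filtration, so $f(-1)^M\mathbf 1$ is nonzero in $L_{(M)}$. Also, $f(-1)^M$ spans the part of $S^M(\mathfrak L/\mathfrak L_+)$ of weight $-M\theta$ and conformal weight $M$. Hence the dual of $L_{(M)}$ contains $e^{\otimes M}$, and therefore contains $\mathcal D_M$.

The same argument with $\widehat{\mathfrak g}$ in place of $\mathfrak L$ proves the first inequality. ∎

*Proof of Theorem 1.2.* Summing (4.2) over $M=m+j$ gives
$$\sum_Mq^M\operatorname{ch}\mathcal D_M=\sum_{m,j}\frac{q^{m+mj+j^2+j}}{(q)_j}\operatorname{ch}\mathcal P_m=\mathsf F_1.$$
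Combining this with (2.1), Lemma 2.2, Theorem 3.1 and Lemma 4.7, we obtain the cycle
$$\operatorname{ch}L\ \le\ \operatorname{ch}JR_L\ \le\ \mathsf F_1\ =\ \sum_Mq^M\operatorname{ch}\mathcal D_M\ \le\ \operatorname{ch}L.$$
All its terms are equal, so $L$ is classically free. The character formula follows from Lemma 4.2. ∎

*Proof of Theorem 1.3.* By Kostant's theorem on the quadratic equations of a highest weight orbit, $Y$ and $\Omega$ generate the ideal of the minimal orbit closure. So $P$ is the coordinate ring of its arc scheme.

The nilradical of $P$ is graded. It is stable under $\mathfrak g[t]$, which acts by derivations. Its annihilator in $\mathcal P_m$ contains $e^{\otimes m}$, since this functional is evaluation at the constant arc $e$. So the annihilator contains $\mathcal A_m=\mathcal P_m$, and the nilradical is zero. ∎

## 5 Classical freeness of affine $\mathfrak{sl}_2$

Let $\mathfrak g=\mathfrak{sl}_2$ and $\zeta=e^\theta$. Put $\chi_s=(\zeta^{-s}-\zeta^{s+1})/(1-\zeta)$, so that $\chi_{-s-1}=-\chi_s$.

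By [18], $V^k$ is simple unless $k=-2$ or $k=-2+p/u$ with coprime $p\ge2$ and $u\ge1$. In the last case, Kac and Wakimoto [19] showed that the maximal submodule $K$ of $V^k$ is generated by a singular vector of weight $(p-1)\theta$ and conformal weight $(p-1)u$, and that
$$\operatorname{ch}L=\frac1{(q,q\zeta,q/\zeta)_\infty}\sum_{j\in\mathbb Z}q^{uj(pj+1)}\chi_{pj}.\tag{5.1}$$

Let $H_s\subseteq S^s\mathfrak g$ be the irreducible module generated by $e^s$. We have $S(\mathfrak g)=\bigoplus_{i,s}\Omega^iH_s$, so the image of the singular vector in $S(\mathfrak g)$ is a multiple of $\Omega^ne^s$, where
$$s=p-1,\qquad n=s(u-1)/2.$$
This multiple is nonzero, because $I_k\ne0$ whenever $V^k$ is not simple [4]. Thus
$$I_k=(\Omega^nH_s).\tag{5.2}$$

### 5.1 Evaluation of the fermionic sum

The next identity is an instance of the Bailey chain [1]; compare the identities in [2].

**Lemma 5.1.** *For $n\geq1$ and $k=-2+2/(2n+1)$, we have $\mathsf F_n=\operatorname{ch}L$.*

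*Proof.* The coefficients of $\Omega(z)$ form a regular sequence (see also [26]). Indeed, after the Cartan variables are set to zero, the first $r$ coefficients cut out the locus $\operatorname{ord}e(z)+\operatorname{ord}f(z)\ge r$, which has codimension $r$. Hence
$$\sum_mv^mq^m\operatorname{ch}\mathcal P_m=\frac{(v^2q^2)_\infty}{(vq,vq\zeta,vq/\zeta)_\infty}.$$
Taking $v=q^{N_n}$ sums $\mathsf F_n$ over $m$, and gives
$$(q,q\zeta,q/\zeta)_\infty\,\mathsf F_n=(q)_\infty\sum_{N_1\geq\dots\geq N_n\geq0}\frac{q^{\sum_i(N_i^2+N_i)}}{\prod_{i<n}(q)_{N_i-N_{i+1}}}\cdot\frac{(q\zeta)_{N_n}(q/\zeta)_{N_n}}{(q)_{2N_n+1}}.$$

The $q$-binomial expansion of $(\zeta)_{N+1}(q/\zeta)_N$, with its terms paired, yields
$$\frac{(q\zeta)_N(q/\zeta)_N}{(q)_{2N+1}}=\sum_{r=0}^N\frac{(-1)^rq^{r(r+1)/2}\chi_r}{(q)_{N-r}(q)_{N+r+1}}.$$
We now sum over $N_n,\dots,N_1$ in turn, using the standard identity [1]
$$\sum_{N=r}^{N'}\frac{q^{N^2+N}}{(q)_{N'-N}(q)_{N-r}(q)_{N+r+1}}=\frac{q^{r^2+r}}{(q)_{N'-r}(q)_{N'+r+1}},$$
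with $N'\to\infty$ in the last step. The result is
$$(q,q\zeta,q/\zeta)_\infty\,\mathsf F_n=\sum_{r\ge0}(-1)^rq^{(2n+1)r(r+1)/2}\chi_r.$$
This is the sum in (5.1) for $p=2$ and $u=2n+1$: take $r=2j$ for $j\geq0$, and $r=-2j-1$ for $j<0$. ∎

### 5.2 An extra syzygy

**Lemma 5.2.** *If $k=-2+p/u$ with coprime $p\ge3$ and $u\ge2$, then $L$ is not classically free.*

*Proof.* Here $s\ge2$. Put $d=su$ and $\ell=\dim H_s=2s+1$. Let $\mathcal S$ be the arc algebra of $S(\mathfrak g)$. Its components $\mathcal S_0,\dots,\mathcal S_3$ have dimensions $1,3,9,22$. Let $\mathcal I$ be the kernel of $\mathcal S\to JR_L$.

In (5.1), the term after $-q^d\chi_s$ has exponent $d+2u\ge d+4$. Hence $\dim K_{d+3}=22\ell$. Since $\operatorname{ch}\mathcal S=\operatorname{ch}V^k$, it suffices to show that $\dim\mathcal I_{d+3}<22\ell$.

Let $\mathcal F$ be the free $\mathcal S$-module on the coefficients of series $v_h(z)=\sum_rv_{h,r}z^r$, depending linearly on $h\in H_s$. Give $v_{h,r}$ weight $r$. Then $\dim\mathcal F_3=35\ell$. Let $\phi(z)=\sum_r\phi_rz^r$ have new indeterminate coefficients. Define $\mathcal S$-linear maps
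$$\psi\colon v_h(z)\mapsto\phi(z)h(z),\qquad\sigma\colon\phi(z)\mapsto\Omega(z)^n.$$
By (5.2), $\mathcal I_{d+3}=\sigma\psi(\mathcal F_3)$.

*Step 1: $\dim\psi(\mathcal F_3)\le22\ell+1$.* Since $\Omega$ is invariant, $\sum_ix_i\,(x^i\cdot h)=0$ in $S(\mathfrak g)$. So $\psi$ kills the coefficients $\rho_{h,r}$ of $\sum_ix_i(z)v_{x^i\cdot h}(z)$, which have weight $r+1$. This gives a map
$$\bigoplus_{r=0}^2\mathcal S_{2-r}\otimes H_s\longrightarrow\ker\psi\cap\mathcal F_3$$
from a space of dimension $13\ell$.

Let $(b_0,b_1,b_2)$ lie in its kernel. Let $\Xi=\sum_i(x_i)_{[0]}\otimes x^i$ act on $\mathcal S\otimes H_s$. This is the action of a generic element of $\mathfrak{sl}_2$, so it has corank one. It kills the invariant element of $H_s\otimes H_s$, whose entries include the coprime polynomials $e_{[0]}^s$ and $f_{[0]}^s$. So this element, of weight $s\geq2$, generates $\ker\Xi$.

The coefficients of the $v_{h,2}$ give $\Xi b_2=0$, so $b_2=0$. The coefficients of the $v_{h,1}$ then give $b_1=0$ in the same way. Finally $\Xi b_0=0$, so $b_0$ lies in a space of dimension at most one. Hence $\dim\psi(\mathcal F_3)\le35\ell-(13\ell-1)$.

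*Step 2: $\sigma$ kills an $\ell$-dimensional subspace of $\psi(\mathcal F_3)$.* Write $h(z)=h_0+h_1z+\cdots$ and $\Omega(z)=\Omega_0+\Omega_1z+\cdots$.

The space $\mathfrak g\cdot H_s$ is a submodule of $H_{s+1}\oplus\Omega H_{s-1}$ that contains non-harmonic polynomials. So it contains $\Omega H_{s-1}$. The partial derivatives of $h$ lie in $H_{s-1}$. By the chain rule, $\Omega_0h_1\phi_0$ is therefore a combination of elements $x_{[1]}x'_{[0]}\psi(v_{h',0})$, and lies in $\psi(\mathcal F_3)$. Consequently
$$(\Omega_0\phi_1-n\Omega_1\phi_0)h_0=\psi(\Omega_0v_{h,1}-n\Omega_1v_{h,0})-\Omega_0h_1\phi_0\ \in\ \psi(\mathcal F_3).$$
These elements span a space of dimension $\ell$. They are killed by $\sigma$, because $\sigma\phi_0=\Omega_0^n$ and $\sigma\phi_1=n\Omega_0^{n-1}\Omega_1$.

The two steps give $\dim\mathcal I_{d+3}\le21\ell+1<22\ell$. ∎

### 5.3 Proof of Theorem 1.1

If $V^k$ is simple, then $R_L=S(\mathfrak g)$, and $L$ is classically free by the Poincaré–Birkhoff–Witt theorem.

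If $k=-2$, the Sugawara vector is singular, so $\Omega\in I_k$. By (2.1), Theorem 4.1 and Lemma 4.7,
$$\operatorname{ch}L\le\operatorname{ch}JR_L\le\operatorname{ch}P=\sum_Mq^M\operatorname{ch}\mathcal A_M\le\operatorname{ch}L.$$

It remains to consider $k=-2+p/u$ with $p\geq2$. The case $u=1$ is the theorem of [13] that $L_k(\mathfrak{sl}_2)$ is classically free for $k\in\mathbb Z_{\ge0}$. The case $p\ge3$, $u\ge2$ is Lemma 5.2.

If $p=2$ and $u=2n+1\ge3$, then $I_k=(\Omega^n\mathfrak g)$ by (5.2). Theorem 3.1 and Lemma 5.1 give
$$\operatorname{ch}L\le\operatorname{ch}JR_L\le\mathsf F_n=\operatorname{ch}L,$$
so $L$ is classically free. ∎

**Remark.** The proof of Theorem 3.1 respects the degree in the variables $x_{[r]}$, in which $\Omega(z)$ has degree $2$. Let $v$ record this degree. Since the bound is attained, the full Hilbert series of $JR_L$ at $k=-2+2/(2n+1)$ is
$$\sum_{N_1\ge\dots\ge N_n\ge0}\frac{v^{2\sum_iN_i}\,q^{\sum_i(N_i^2+N_i)}}{(q)_{N_1-N_2}\cdots(q)_{N_n}}\cdot\frac{(v^2q^{2N_n+2})_\infty}{(vq^{N_n+1},\,vq^{N_n+1}\zeta,\,vq^{N_n+1}/\zeta)_\infty}.$$
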